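\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\la{\langle}
\def\rg{\rangle}
\def\cS{{\cal S}}
\def\cT{{\cal T}}
\def\cE{{\cal E}}
\def\cN{{\cal N}}
\begin{document}

\title{Consistent Histories and the Menu of a Delayed Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Wheeler's delayed-choice experiment a measurement is selected after a
photon has entered an interferometer. Griffiths exhibited consistent families
showing that the description of the photon need not depend on the selection.
Here we treat all families in which an account of the photon's past is
followed by the choice and a definite detector reading, with arbitrary
entanglement between the photon and its surroundings. For two arms, every such
past has the same probabilities as one that is consistent with all later
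measurements of the photon, whether on offer or not. For $n$ arms we find all
menus of choices, containing the which-arm measurement, for which this is
true. For yes/no events the least number of bases in such a menu is
$\lceil n/2\rceil+1$, whereas for three or more alternatives at most three
parameters of the state may go unmeasured. We also obtain the exact range of
answers to a counterfactual question raised by Griffiths.
\end{abstract}

In Wheeler's delayed-choice experiment \cite{whe} a photon enters an
interferometer, and only afterwards is it decided what will be measured. In
the version studied by Griffiths \cite{gr98}, the first beam splitter produces
the state $|s\rg=(|c\rg+|d\rg)/\sqrt2$. Either detectors $C$ and $D$ stay in
the arms $c$ and $d$, or they are withdrawn, and a second beam splitter sends
$|s\rg$ to a detector $F$ and the orthogonal state to a detector $E$. The
first arrangement invites us to say that the photon took one arm, the second
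that it took both, so the later decision appears to settle the earlier fact.

Griffiths removed this appearance by showing that either account of the photon
fits into a consistent family of histories with either arrangement. He treated
the arrangements one at a time, for an ideal interferometer. When the photon
is assigned to one arm and $C$ and $D$ are withdrawn, his histories end in
macroscopic quantum superposition (MQS) states of the remaining detectors.
Suppose we ask for more: a single family that contains the decision itself,
and a definite detector reading however the decision falls. A subtler form of
the paradox then appears. Every arrangement that might be chosen imposes its
own consistency conditions on the earlier events. What can be said about the
past thus seems to depend on the {\it menu} of future choices, including those
that are never made.

We shall show that in Wheeler's experiment this dependence can always be
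removed. Every admissible account of the past has the same probabilities as
one that is admissible for all menus. This holds for any state of the photon
and its surroundings, and for histories with any number of events at any
number of times. For an interferometer with $n$ arms we shall determine
exactly when the same conclusion holds.

The closest earlier work is Griffiths's own. He added a quantum coin and a rule
for counterfactuals in \cite{gr99,gr02}, and returned to the paradox in
\cite{gr17}, in each case by examining particular families. That a later
choice leaves earlier marginal probabilities unchanged is well known; see
\cite{kw26} for a recent treatment. Gell-Mann and Hartle \cite{gh93} showed
that consistency with a pure state implies a record somewhere in the closed
system. Finkelstein \cite{fi93} introduced a stronger, partial-trace condition
that places the record in the environment, and such records are studied
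further in \cite{gh95,rzz,st26}. The question here is when consistency with an
{\it incomplete} set of measurements already forces the probabilities to be
those of such a record. To my knowledge it has not been answered before.

Let the arms be $|1\rg,\dots,|n\rg$, with $n\geq2$. The {\it environment}
$\cE$ comprises the photon's polarization, any path markers, and whatever is
needed to make the joint state $|\Psi\rg$ pure at a time $t_1$ just before the
decision. Idle degrees of freedom in a fixed pure state may always be added to
$\cE$. A {\it past} is a family of histories $\lambda=1,\dots,L$ of the photon
and $\cE$ at times up to $t_1$. Its chain kets $|v_\lambda\rg$, evolved to
$t_1$, add up to $|\Psi\rg$. Put
\begin{equation}
 \rho_{\lambda\mu}=\Tr_\cE|v_\lambda\rg\la v_\mu|,\qquad
 \rho=\Tr_\cE|\Psi\rg\la\Psi|=\sum_{\lambda,\mu}\rho_{\lambda\mu}.
\end{equation}

After $t_1$ a quantum coin, until then independent of the photon and $\cE$,
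selects arrangement $q$ with probability $\pi_q>0$. This arrangement measures
positive\footnote{``Positive'' always means positive semidefinite. A bar
denotes complex conjugation and $T$ the transpose, in the basis of arms.}
operators $M_{qk}$ on the $n$-dimensional space of arms, with
$\sum_kM_{qk}=I$. In terms of the closed system, if $J$ is the isometry that
attaches the coin and apparatus and evolves everything to the final time, and
$\Pi_{qk}$ projects on coin result $q$ and pointer position $k$, then
$J^\dagger\Pi_{qk}J=\pi_qM_{qk}\otimes I$. The complete history
$(\lambda,q,k)$ has chain ket $\Pi_{qk}J|v_\lambda\rg$, and the family is
consistent if these kets are mutually orthogonal.

Let $\cS$ be the complex span of all the $M_{qk}$, and let
\begin{equation}
 \cT=\{t:\ \Tr(st)=0\ \hbox{for all } s\in\cS\}
\end{equation}
be the space of matrices that the menu cannot see. Both spaces are closed
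under adjoints. We assume throughout that $\cS$ contains the diagonal
matrices, as it does when one choice is to leave detectors in the arms. Then
every $t\in\cT$ has zero diagonal. The consistency conditions and the
probabilities become
\begin{equation}
 \rho_{\lambda\mu}\in\cT\quad(\lambda\neq\mu),\qquad
 \Pr(\lambda,q,k)=\pi_q\Tr(M_{qk}\rho_{\lambda\lambda}).
\label{cons}
\end{equation}
A past satisfying these conditions will be called {\it admissible}. Summing
over $k$ shows that it is statistically independent of the choice $q$.

The block matrix $R=[\rho_{\lambda\mu}]$ is positive, since it is the partial
trace of the dyad of $\sum_\lambda|\lambda\rg\otimes|v_\lambda\rg$.
Conversely, every positive block matrix of unit trace whose off-diagonal
blocks lie in $\cT$ comes from an admissible past. Indeed, purifying it gives
kets $|v_\lambda\rg$, which are orthogonal because the elements of $\cT$ are
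traceless. They are therefore obtained from their sum by a set of orthogonal
projectors at $t_1$.

Which pasts are admissible for every menu? They are those with
$\rho_{\lambda\mu}=0$ for $\lambda\neq\mu$, which is Finkelstein's condition.
It says that different $|v_\lambda\rg$ have orthogonal supports in $\cE$, so
that $|v_\lambda\rg=(I\otimes Q_\lambda)|\Psi\rg$ for orthogonal projectors
$Q_\lambda$ on $\cE$. Call such a past {\it recorded}. Call an admissible past
{\it recordable} if some recorded past, with the same $|\Psi\rg$, has the same
probabilities $\Pr(\lambda,q,k)$. By the theorem of Hughston, Jozsa and
Wootters \cite{hjw}, every decomposition of $\rho$ into positive operators is
produced by orthogonal projectors on the (suitably enlarged) environment.
Hence a past is recordable exactly when there are operators $\sigma_\lambda$
with
\begin{equation}
 \sigma_\lambda\geq0,\qquad \sum_\lambda\sigma_\lambda=\rho,\qquad
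 \sigma_\lambda-\rho_{\lambda\lambda}\in\cT .
\label{rec}
\end{equation}
By splitting each $\sigma_\lambda$ into pieces of rank one, the recorded past
can be refined so that it ascribes a definite wave packet to the photon inside
the interferometer.

An admissible past need not itself be recorded. Let $X,Y,Z$ be the Pauli
matrices in the basis $|c\rg,|d\rg$. In Wheeler's experiment
$M_C=(I+Z)/2$ and $M_F=(I+X)/2$, so $\cT$ consists of the multiples of $Y$.
If $|y_\pm\rg$ are the eigenkets of $Y$, the past
$|v_\pm\rg=(|y_+\rg|0\rg\pm|y_-\rg|1\rg)/2$ has $\rho_{+-}=Y/4$. It is
admissible, but ceases to be so if a measurement of $Y$ is added to the menu.
Moreover $\rho_{++}+\rho_{--}\neq\rho$, so (\ref{rec}) cannot in general be
solved by taking $\sigma_\lambda=\rho_{\lambda\lambda}$.

For a subspace $K$ of $\mathbb R^n$, let $\Lambda(K)$ be the space of complex
antisymmetric matrices whose range lies in the complex span of $K$.

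\begin{theorem}
{\rm(a)} Every admissible past with two histories, for every $\cE$ and
$|\Psi\rg$, is recordable if and only if the phases of the kets $|j\rg$ can be
chosen so that $\cT=\Lambda(K)$ for some $K\subseteq\mathbb R^n$.

{\rm(b)} For each $L\geq3$, every admissible past with $L$ histories, for every
$\cE$ and $|\Psi\rg$, is recordable if and only if this holds with
$\dim K\leq3$.
\end{theorem}

Wheeler's menu has $\cT=\Lambda(\mathbb R^2)$, so all of its admissible pasts
are recordable. A menu that measures the real part of $\rho$ and nothing else
has $\cT=\Lambda(\mathbb R^n)$. It guarantees the conclusion for yes/no events
for every $n$, but for arbitrary pasts only when $n\leq3$.

The proof begins by converting the question into one about completing a
matrix. Write $N\equiv N'$ when $N-N'\in\cS$, that is, when
$\Tr(Nt)=\Tr(N't)$ for all $t\in\cT$.

\begin{lemma}
All admissible pasts with $L$ histories are recordable if and only if the menu
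has the following property.

$(P_L)$ Any positive matrices $N_1\equiv\dots\equiv N_L$ are the diagonal
blocks of a positive block matrix $[N_{\lambda\mu}]$ with
$N_{\lambda\mu}\equiv N_1$ for all $\lambda,\mu$.
\end{lemma}

{\it Proof.} Let $W$ and $s_\lambda\in\cS$ be Hermitian. Let $\cN$ be a block
matrix with diagonal blocks $W-s_\lambda$ and all blocks $\equiv W$. For an
admissible past, (\ref{cons}) gives
\begin{equation}
 \Tr(\cN R)=\Tr(W\rho)-\sum_\lambda\Tr(s_\lambda\rho_{\lambda\lambda}).
\label{pair}
\end{equation}

Suppose an admissible past is not recordable. Consider the lists
$(\sigma_1,\dots,\sigma_L,\sum_\lambda\sigma_\lambda)$ with
$\sigma_\lambda\geq0$, the first $L$ entries being taken modulo $\cT$. They
form a convex cone, which is closed because the sum bounds each term. It does
not contain $(\rho_{11},\dots,\rho_{LL},\rho)$. A separating hyperplane
supplies $W$ and $s_\lambda$ such that every $N_\lambda=W-s_\lambda$ is
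positive and the right side of (\ref{pair}) is negative. These $N_\lambda$
have no positive completion $\cN$, so $(P_L)$ fails.

Conversely, suppose $(P_L)$ fails for $N_1,\dots,N_L$. Put $W=N_1$ and
$s_\lambda=W-N_\lambda$, and let $\cN$ have diagonal blocks $N_\lambda$ and
all other blocks equal to $W$. Consider the sums of a positive block matrix
and a Hermitian one whose diagonal blocks vanish and whose other blocks lie in
$\cS$. They form a convex cone, which is closed because the trace of the sum
bounds the positive term. It does not contain $\cN$. A separating hyperplane
supplies a positive $R$, with off-diagonal blocks in $\cT$, such that
$\Tr(\cN R)<0$. After normalization $R$ comes from an admissible past. If
(\ref{rec}) held, (\ref{pair}) would equal
$\sum_\lambda\Tr(N_\lambda\sigma_\lambda)\geq0$. So this past is not
recordable. \hfill$\Box$

\medskip

Note that $(P_L)$ implies $(P_{L'})$ for $L'<L$, since the $N_\lambda$ may be
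repeated. We shall also use the fact that in a positive block matrix the range
of $N_{\lambda\mu}$ lies in that of $N_{\lambda\lambda}$.

Suppose first that $\cT=\Lambda(K)$, and let $\kappa=\dim K$. A real rotation
takes $K$ to the first $\kappa$ coordinates, and $\cS$ then consists of the
matrices whose upper left $\kappa\times\kappa$ corner is symmetric. Only these
corners matter for $(P_L)$. Matrices of size $\kappa$ can be padded with
zeros. In the other direction, a positive completion of the corners is the
Gram matrix of $L$ sets of $\kappa$ vectors, and set number $\lambda$ can be
extended, in a larger space, to $n$ vectors with Gram matrix $N_\lambda$. We
may therefore take $n=\kappa$. The data and the requirement in $(P_L)$ now
read
\begin{equation}
 N_\lambda-N_\lambda^T=\Omega\ \hbox{ for all }\lambda,\qquad
 N_{\lambda\mu}-N_{\lambda\mu}^T=\Omega\ \hbox{ for all }\lambda,\mu,
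\label{om}
\end{equation}
where $\Omega$ is a fixed matrix.

For $L=2$ there is always a solution. The matrix $A=N_1+N_2^T=N_2+N_1^T$ is
symmetric, and $0\leq N_\lambda\leq A$. With $A^+$ the inverse of $A$ on its
range, put
\begin{equation}
 N_{12}=N_1A^+N_2,\qquad N_{21}=N_2A^+N_1 .
\end{equation}
Then $N_{12}^T=(A-N_1)A^+(A-N_2)=N_{12}-(N_1+N_2-A)=N_{12}-\Omega$, and
likewise for $N_{21}$. The block matrix $[N_\lambda A^+N_\mu]$ is positive.
It stays positive when its diagonal blocks are raised to $N_\lambda$, because
$N_\lambda\leq A$ implies $N_\lambda A^+N_\lambda\leq N_\lambda$. This proves
$(P_2)$.

For $\kappa\leq3$ there is a solution for every $L$. If $\Omega=0$, let the
off-diagonal blocks vanish. Otherwise, observe that if $N_\lambda$ has rank at
least two, its range has a nonzero intersection with the complex conjugate
range, and so contains a real vector $r\neq0$. Subtracting the largest
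multiple of $rr^T$ that preserves positivity lowers the rank. Repeating this
gives $N_\lambda=e_\lambda e_\lambda^\dagger+B_\lambda$, with $B_\lambda$ real
and positive. Since
$e_\lambda e_\lambda^\dagger-\bar e_\lambda e_\lambda^T=\Omega\neq0$, the
vectors $e_\lambda,\bar e_\lambda$ form a basis of the range of $\Omega$. Put
$u=e_1$ and write $e_\lambda=\alpha_\lambda u+\beta_\lambda\bar u$. The same
equation then gives $|\alpha_\lambda|^2-|\beta_\lambda|^2=1$, so
$z_\lambda=\beta_\lambda/\alpha_\lambda$ lies in the open unit disk. Define
\begin{equation}
 N_{\lambda\mu}=
 \frac{(u+z_\lambda\bar u)(u+z_\mu\bar u)^\dagger}{1-z_\lambda\bar z_\mu}
 +\delta_{\lambda\mu}B_\lambda .
\label{szego}
\end{equation}
The diagonal blocks are the $N_\lambda$. The numerator minus its transpose is
$(1-z_\lambda\bar z_\mu)\Omega$, so (\ref{om}) holds. Expanding the
denominator in a geometric series displays (\ref{szego}) as a sum of positive
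block matrices. This proves $(P_L)$.%
\footnote{The last step is the familiar positivity of the Szeg\H o kernel. The
case $\kappa=2$ is closely related to Ando's theorem on the numerical radius
\cite{an73}. The variables $z_\lambda$, and the $Z_\lambda$ used next, are the
standard coordinates on Siegel's disk \cite{si43}.}

For $\kappa\geq4$, on the other hand, $(P_3)$ fails. By padding with zeros it
suffices to take $\kappa=4$. Let $U$ be the $4\times2$ matrix with columns
$|1\rg+i|3\rg$ and $|2\rg+i|4\rg$, so that the columns of $U$ and $\bar U$
together form a basis. Put $U_\lambda=U+\bar UZ_\lambda$, where
\begin{equation}
 Z_1=0,\qquad
 Z_2=\frac12\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
 Z_3=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
and let $\Omega=UU^\dagger-\bar UU^T$. Comparing coefficients in this basis
shows that $N=U_\lambda GU_\mu^\dagger$ satisfies $N-N^T=\Omega$ if and only
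if the $2\times2$ matrix $G$ satisfies
\begin{equation}
 G-Z_\mu G^TZ_\lambda=I,\qquad Z_\lambda G=G^TZ_\lambda,\qquad
 GZ_\mu=Z_\mu G^T .
\label{gg}
\end{equation}
In particular the positive matrices
$N_\lambda=U_\lambda(I-Z_\lambda^2)^{-1}U_\lambda^\dagger$ are allowed as data
in (\ref{om}). A positive completion would have blocks
$U_\lambda G_{\lambda\mu}U_\mu^\dagger$ with $[G_{\lambda\mu}]$ positive, and
the first two equations of (\ref{gg}) force
$G_{\lambda\mu}=(I-Z_\mu Z_\lambda)^{-1}$. As $G_{1\mu}=G_{\mu1}=I$, the Schur
complement $[G_{\lambda\mu}-I]_{\lambda,\mu=2,3}$ would be positive. But
\begin{equation}
 G_{22}-I=\begin{pmatrix}1/3&0\\0&0\end{pmatrix},\qquad
 G_{23}-I=\begin{pmatrix}0&0\\1/4&0\end{pmatrix},
\end{equation}
so its second row has a zero on the diagonal and a nonzero entry elsewhere,
which is impossible.

It remains to show that $(P_2)$ forces $\cT$ to have the form $\Lambda(K)$.
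Assume $(P_2)$ and $\cT\neq0$, and let $\cT_h$ be the real space of Hermitian
elements of $\cT$. Suppose that $\la e|t|e\rg=\la f|t|f\rg$ for all
$t\in\cT_h$, and that these numbers are not all zero. Apply $(P_2)$ to
$N_1=|e\rg\la e|$ and $N_2=|f\rg\la f|$. The block $N_{12}$ must be a multiple
$\gamma|e\rg\la f|$, and so
\begin{equation}
 \la e|t|e\rg=\gamma\la f|t|e\rg\quad\hbox{for all }t\in\cT_h,
 \qquad\gamma\neq0.
\label{test}
\end{equation}
This has two consequences.

(i) Call $|a\rg$ {\it null} if $\la a|t|a\rg=0$ for all $t\in\cT_h$; each arm
$|j\rg$ is null. If $|a\rg$ and $|b\rg$ are null, the values of
$\tau=\la a|t|b\rg$ on $\cT_h$ lie on one line through the origin of the
complex plane. For otherwise $\tau$ takes every complex value. With $e=a+b$
and $f=2a+b/2$ we have
$\la e|t|e\rg=\la f|t|f\rg=\tau+\bar\tau$ and
$\la f|t|e\rg=2\tau+\bar\tau/2$, and the value $\tau=i$ contradicts
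(\ref{test}).

(ii) Suppose the principal submatrices of elements of $\cT_h$ on some set of
arms form a one-dimensional space, spanned by $t_0$. Then the phases of these
arms can be chosen to make $t_0$ imaginary. Indeed, $t_0$ cannot have two
positive or two negative eigenvalues, since suitably normalized orthogonal
eigenvectors $e,f$ would contradict (\ref{test}). Thus
$t_0=aa^\dagger-bb^\dagger$, and $|a_j|=|b_j|$ because the diagonal vanishes.
Choose the phases so that $b=\bar a$.

We now show that a single choice of phases makes all of $\cT_h$ imaginary.
Join arms $j$ and $l$ by an edge if the entry $t_{jl}$ does not vanish
identically on $\cT_h$. By (i), $t_{jl}=\omega_{jl}\ell_{jl}(t)$ on each edge,
with $|\omega_{jl}|=1$ and $\ell_{jl}$ a nonzero real linear functional. The
entry is imaginary when $g_{jl}=-\omega_{jl}^2$ equals one. We have
$g_{jl}g_{lj}=1$, and replacing each $|j\rg$ by $e^{i\theta_j}|j\rg$
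multiplies $g_{jl}$ by $e^{2i(\theta_l-\theta_j)}$. The desired phases
therefore exist if the product of the $g_{jl}$ around every cycle is one. A
chord splits a cycle into two shorter ones, so it is enough to show that the
entries on each chordless cycle can separately be made imaginary.

If the functionals along such a cycle are all proportional, (ii) applies. If
not, there are consecutive edges $hj$ and $hl$ with independent functionals.
Choose the phases of $|j\rg$ and $|l\rg$ to make $t_{hj}$ and $t_{hl}$
imaginary. By (i) there is a $\zeta$ of modulus one such that $\zeta t_{jl}$
is imaginary throughout $\cT_h$. For any such $\zeta$ the ket
$|j\rg+\zeta|l\rg$ is null, so by (i) the values of $t_{hj}+\zeta t_{hl}$ lie
on a line. Since the functionals are independent, $\zeta$ must be real. If $j$
and $l$ were not joined, $\zeta=i$ would have been allowed. Hence the cycle is
the triangle $hjl$, and its third entry $t_{jl}$ is imaginary too.

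With these phases every element of $\cT$ is antisymmetric, and $\cS$ contains
all symmetric matrices. The ranges of the elements of $\cT$ span a space
invariant under complex conjugation, which is the complex span of some
$K\subseteq\mathbb R^n$. Thus $\cT\subseteq\Lambda(K)$. Apart from symmetric
matrices, $\cS$ is spanned by its Hermitian antisymmetric elements $H$. To
prove equality we need only show that each such $H$ has vanishing matrix
elements between vectors of $K$.

Take $t\in\cT$ and a vector $e$ with $\la e|t|e\rg\neq0$, and put $w=te$.
Suppose that $\la w|H|w\rg\neq0$; by changing the sign of $H$ we may take it
to be negative. Antisymmetry of $H$ and of $t$ gives
\begin{equation}
 \la\bar w|H|\bar w\rg=-\la w|H|w\rg>0,\qquad \la\bar w|e\rg=e^Tt^Te=0 .
\end{equation}
The projector $P$ on the orthogonal complement of $w$ and $\bar w$ is real,
and so belongs to $\cS$. Since $\la e|w\rg\neq0$, the only vectors of
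$e^\perp$ that it annihilates are the multiples of $\bar w$. Hence for large
$\alpha$ the quadratic form of $s=H+\alpha P$ is strictly positive on
$e^\perp$, and for large $\beta$ the matrices
\begin{equation}
 N_1=\beta|e\rg\la e|,\qquad N_2=N_1+s
\end{equation}
are both positive. The block $N_{12}$ provided by $(P_2)$ has its range along
$e$, so $N_{12}=N_1+|e\rg\la g|$ for some $g$ with $|e\rg\la g|\in\cS$. Taking
the trace against $t$ gives $\la g|w\rg=0$. The expectation value of the
completed block matrix in the vector $(w,-w)$ is therefore
\begin{equation}
 \la w|N_1+N_2-N_{12}-N_{12}^\dagger|w\rg=\la w|s|w\rg=\la w|H|w\rg<0,
\end{equation}
a contradiction. So $\la e|t^\dagger Ht|e\rg=0$ whenever $\la e|t|e\rg\neq0$.
Such pairs $(t,e)$ are dense, and hence $t^\dagger Ht=0$ for all $t\in\cT$.
Polarization in the complex space $\cT$ gives $t^\dagger Ht'=0$ for all
$t,t'\in\cT$, as required. This completes the proof of Theorem~1.

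How long must the menu be? Suppose it has $m$ arrangements, including the
which-arm one, each of which measures an orthonormal basis. Then
$\dim\cS\leq1+m(n-1)$. Part (a) requires $\dim\cS\geq n(n+1)/2$, that is,
\begin{equation}
 m\geq\lceil n/2\rceil+1 .
\label{count}
\end{equation}
This bound is attained. The edges of the complete graph on $n$ vertices can be
divided into $\lceil n/2\rceil$ forests: for even $n$ use Walecki's
decomposition into $n/2$ paths \cite{al08}, and for odd $n$ delete a vertex
from the decomposition for $n+1$. For each forest let $\Gamma$ be a real
antisymmetric matrix with entries $\pm1$ on its edges and zero elsewhere, and
add the real basis $\{e^{\delta\Gamma}|j\rg\}$ to the menu. As $\delta\to0$,
\begin{equation}
 \frac{e^{\delta\Gamma}|j\rg\la j|e^{-\delta\Gamma}-|j\rg\la j|}{\delta}
 \ \to\ \sum_l\Gamma_{lj}\bigl(|l\rg\la j|+|j\rg\la l|\bigr).
\end{equation}
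Cut an edge of the forest, and sum over the vertices $j$ of the tree on one
side of it. All terms cancel except the one belonging to that edge. The
limits, together with the diagonal matrices, thus span all symmetric matrices,
and the same is true for small $\delta\neq0$. Then
$\cT=\Lambda(\mathbb R^n)$. So about half the number of bases needed to
determine $\rho$ suffices for yes/no events. By contrast, part (b) requires
$\dim\cS\geq n^2-3$, which for $n\geq5$ means $m\geq n+1$.

Let us return to Wheeler's experiment, now with an arbitrary $\rho$ of Bloch
vector ${\bf r}=(x,y,z)$. Theorem~1 gives a complete list of what an
admissible past can say. The possible probabilities are exactly those obtained
by writing ${\bf r}=\sum_\lambda p_\lambda{\bf r}_\lambda$ as an average of
points of the unit ball, and setting
\begin{equation}
 \Pr(\lambda)=p_\lambda,\quad
 \Pr(C\,|\,\lambda,\hbox{in})=\frac{1+z_\lambda}2,\quad
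 \Pr(F\,|\,\lambda,\hbox{out})=\frac{1+x_\lambda}2 .
\label{list}
\end{equation}
The best chance of predicting from $\lambda$ whether $C$ or $D$ will fire is
$(1+{\cal D})/2$, where ${\cal D}=\sum_\lambda p_\lambda|z_\lambda|$. The
fringe visibility $V=(x^2+y^2)^{1/2}$ is at most
$\sum_\lambda p_\lambda(x_\lambda^2+y_\lambda^2)^{1/2}$. Convexity of the unit
disk then gives
\begin{equation}
 {\cal D}^2+V^2\leq1,
\label{dual}
\end{equation}
with equality when the ${\bf r}_\lambda$ are the ends of the vertical chord
through ${\bf r}$. This inequality is known for information read from a path
marker \cite{jsv,en96}. Here it holds for every admissible past, recorded or
not, even though the menu never tests the component $y$ that enters $V$. For
the ideal interferometer $V=1$, so ${\cal D}=0$. The MQS states in Griffiths's
which-arm family therefore cannot be avoided by using more times, bringing in
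other degrees of freedom, or settling for partial knowledge of the arm.

What about the counterfactual question posed at the end of \cite{gr98}? Suppose
that $C$ fired, and ask for the probability $P^*$ that $F$ would have fired
had the detectors been withdrawn. The rule of \cite{gr99} is to reason back to
$\lambda$ and then forward along the other branch of the coin. With
$P_C=(1+z)/2>0$ and $P_F=(1+x)/2$, (\ref{list}) gives
\begin{equation}
 P^*=\sum_\lambda\Pr(\lambda\,|\,C,\hbox{in})\Pr(F\,|\,\lambda,\hbox{out})
 =P_F+\frac{{\rm Cov}(x_\lambda,z_\lambda)}{4P_C}.
\end{equation}
The variances of $x_\lambda$ and $z_\lambda$ add up to at most
$1-|{\bf r}|^2=4\det\rho$, so the covariance has modulus at most $2\det\rho$.
The two ends of the chord through ${\bf r}$ in the direction
$(\cos\theta,0,\sin\theta)$ give covariance $2\det\rho\,\sin2\theta$. Hence
the answers obtainable from all admissible pasts fill exactly the interval
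\begin{equation}
 |P^*-P_F|\leq\frac{\det\rho}{2P_C}.
\label{cf}
\end{equation}
For equally likely arms the right side is $(1-V^2)/4$. In the ideal
experiment, every admissible past gives $P^*=1$.

Something can indeed go wrong when the condition in Theorem~1 fails, as the
three-box example \cite{av91,ke97} shows. Let the photon be in the state
$(|1\rg+|2\rg+|3\rg)/\sqrt3$. Let the menu offer either detectors in the arms
or a single detector $F$ for $(|1\rg+|2\rg-|3\rg)/\sqrt3$. By (\ref{cons}),
``arm 1 or not'' is an admissible past, and so is ``arm 2 or not.'' If $F$
fires, the first implies that the detector in arm 1 would certainly have
fired, and the second that it certainly would not.

No such conflict is possible for a menu as in part (a). Let $M$ represent the
actual outcome and $M'$ the counterfactual one. Lump together the histories
compatible with $M$, and also the rest, and let $\rho=\sigma_1+\sigma_2$ be the
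corresponding solution of (\ref{rec}). Then $\sigma_2M=0$. If $M'$ is certain,
$M'\sigma_1=\sigma_1$, whence $M'\rho M=\rho M$. If another past makes $M'$
impossible, the same reasoning gives $M'\rho M=0$. Together these would give
the actual outcome probability zero.

But is all this an artifact of demanding exact consistency? It is not. Suppose
the menu has property $(P_L)$. For a past with $L$ histories, let $\epsilon$
be the sum over $\lambda\neq\mu$ of the trace-norm distances from
$\rho_{\lambda\mu}$ to $\cT$. If $\epsilon\leq1$, there are positive
$\sigma_\lambda$ adding up to $\rho$, and hence a recorded past, such that for
every $q$
\begin{equation}
 \sum_{\lambda,k}\bigl|\Tr[M_{qk}(\rho_{\lambda\lambda}-\sigma_\lambda)]\bigr|
 \leq5\sqrt\epsilon .
\label{stab}
\end{equation}
To see this, for each pair $\lambda<\mu$ choose $\Delta$ of least trace norm
with $\rho_{\lambda\mu}-\Delta\in\cT$, and add the positive matrix
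\[
 \begin{pmatrix}\sqrt{\Delta\Delta^\dagger}&-\Delta\\
 -\Delta^\dagger&\sqrt{\Delta^\dagger\Delta}\end{pmatrix}
\]
to the corresponding four blocks of $R$. The off-diagonal blocks now lie in
$\cT$, and the diagonal ones have gained positive terms of total trace
$\epsilon$. The sum of all the blocks is some $\rho'\geq\rho$ with
$\Tr(\rho'-\rho)\leq2\epsilon$. Since (\ref{rec}) is unaffected by
normalization, it has a solution for the new matrix. Write this as
$\sigma'_\lambda=\sqrt{\rho'}\,O_\lambda\sqrt{\rho'}$, with $O_\lambda\geq0$
and $\sum_\lambda O_\lambda=I$, and put
$\sigma_\lambda=\sqrt\rho\,O_\lambda\sqrt\rho$. The Schwarz inequality and the
Powers--St\o rmer inequality
$\|\sqrt{\rho'}-\sqrt\rho\|_2^2\leq\|\rho'-\rho\|_1$ \cite{ps70} give
\[
 \sum_\lambda\|\sigma'_\lambda-\sigma_\lambda\|_1\leq
 \|\sqrt{\rho'}-\sqrt\rho\|_2\bigl(\|\sqrt{\rho'}\|_2+\|\sqrt\rho\|_2\bigr)
 \leq\sqrt{2\epsilon}\,(\sqrt3+1).
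\]
Adding $\epsilon$ for the change in the diagonal blocks yields (\ref{stab}).

The square root cannot be improved. In the ideal experiment take
$|\Psi\rg=|s\rg|0\rg$, and use the two eigenprojectors of
$\eta Z\otimes Z+\sqrt{1-\eta^2}\,I\otimes X$, with $0<\eta<1$. Then
$\rho_{+-}-\eta^2X/4\in\cT$, so $\epsilon\leq\eta^2$. On the other hand
$\Tr(Z\rho_{\pm\pm})=\pm\eta/2$, whereas $\Tr(Z\sigma_\pm)=0$ for any recorded
past. For the which-arm arrangement the left side of (\ref{stab}) is thus at
least $\eta$.

The analysis has some limits. A recordable past shares its probabilities with
a recorded one, but the two may be incompatible frameworks. The record may
also reside in degrees of freedom that nobody can read. Menus whose span
contains no complete basis of projectors have not been classified. Finally,
consistency has meant orthogonality of chain kets, as in \cite{gr02}. If only
the real parts of their inner products are required to vanish, the theorem is
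false: the which-arm past of the pure state $(|c\rg+i|d\rg)/\sqrt2$ then
passes the test for both of Wheeler's arrangements.

In conclusion, for Wheeler's interferometer the probabilities of any consistent
account of the past that leads to definite detector readings are reproduced by
an account that remains consistent whatever is chosen, and whatever choices
are on offer. With more arms the choice still has no influence on earlier
probabilities. Independence of the menu, however, holds precisely in the cases
listed in Theorem~1.

\end{document}
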